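# Global regularity and effective interface laws for three-dimensional Darcy–Boussinesq convection with mechanical dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Darcy–Boussinesq convection in a layered porous medium with the Bear–Scheidegger dispersion tensor, which grows linearly with the velocity. In every dimension and at every Rayleigh number, we prove that all bounded weak solutions have bounded velocity and concentration gradient at positive times. They are unique for Hölder continuous initial data compatible with the boundary values. The permeability may be any uniformly elliptic measurable function of depth, and the viscosity may vary by a small fixed fraction. For constant viscosity, the same conclusions hold for solutions satisfying the local energy inequality across an impermeable or resistive interface. We deduce that the three effective laws for a vanishing low-permeability layer remain valid with dispersion, both on finite time intervals and for global attractors. The proof rests on a reverse Hölder property of the Darcy velocity, a change of time adapted to each cube, and a growth lemma for two media of very different diffusivity.

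## 1. Introduction

A solute in a porous rock spreads by molecular diffusion and by mechanical dispersion. Together they are described by the Bear–Scheidegger tensor [1, 17],
$$D(z,u)=(d_m+a_T|u|)I+(a_L-a_T)\frac{u\otimes u}{|u|},\tag{1.1}$$
where $u$ is the Darcy velocity and the positive coefficients $d_m,a_L,a_T$ depend on the layer. This law is standard in groundwater hydrology. In buoyancy-driven flow, including the dissolution of stored carbon dioxide, it affects the onset time, the plume spacing and the flux [14, 15, 21].

For a diffusivity independent of $u$, the theory of layered convection is well developed. It covers well-posedness [2], the sharp material interface limit [9], and long-time statistics [19]. Sha and Wang [18] recently treated, in two dimensions, a layer whose thickness $h_0$ and permeability $K_0$ vanish with $K_0/h_0\to\alpha$. They proved convergence of solutions and attractors to a model with the interface law
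$$u_z=0\ \ (\alpha=0),\qquad u_z=-\alpha[\![p]\!]\ \ (0<\alpha<\infty),\qquad [\![p]\!]=0\ \ (\alpha=\infty).\tag{1.2}$$
The resistive law had been used in the simulations of [13].

Much less is known when $D$ is given by (1.1). Weak solutions of miscible displacement models exist globally [3, 11], while the uniqueness theorems in that literature assume additional regularity; see the discussion in [10]. For planar gravity-driven flow, Clément, van Duijn and Li [6] constructed local solutions and left global existence open. Xu [22] settled this for a homogeneous medium by a gradient computation specific to $2\times2$ matrices. We know of no earlier large-data regularity or uniqueness theorem in three dimensions, even for a homogeneous medium and constant viscosity.

We prove three results, each valid in all dimensions $d\ge2$.

1. When the layers are in perfect contact, every bounded weak solution is regular for $t>0$, and compatible Hölder data determine it uniquely (Theorem 2.2). The Rayleigh number, the dispersivities and the permeability contrast are arbitrary. The viscosity is constant or close to constant.
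2. The same holds for the models (1.2) with constant viscosity, among solutions that satisfy the local energy inequality (Theorem 3.2).
3. These models are the limits of the thin-layer problem with dispersion, and the global attractors are upper semicontinuous (Theorems 5.2 and 5.3).

There are two main difficulties. First, a bounded concentration does not give a bounded velocity, so the transport equation is not known to be uniformly parabolic. Its ellipticity weight $1+|u|$ also has no a priori control in time of the kind used in weighted Harnack theory [4, 5]. We show that, on each cube and at each instant, the weight is comparable in an integral sense to its spatial mean. This mean may be large and rough in time, but using its integral as the time variable removes it from the equation. The device is related to intrinsic scaling [7].

Second, at a resistive interface the tangential velocities on the two sides are unrelated, so no single time variable suits both. We treat the slow side as a small error for the fast side, and then improve this error to a high power of the diffusivity ratio. After that, the fast side can be ignored on the time scale of the slow one.

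Section 2 introduces the layered model, and Section 3 the effective interface models. Section 4 contains the estimates. Section 5 proves the well-posedness and convergence theorems. Section 6 lists open questions, and the Appendix records two known tools.

## 2. The sharp interface model with dispersion

Let $d\ge2$ and $\Omega=\mathbb T_L^{d-1}\times(-H,H)$, and write $x=(x',z)$. With the porosity set to one, as in [18], the system is
$$u=-\frac{K(z)}{\mu(\phi)}\big(\nabla p+\rho(\phi)e_z\big),\qquad \nabla\cdot u=0,\qquad \partial_t\phi+u\cdot\nabla\phi=\nabla\cdot\big(D(z,u)\nabla\phi\big).\tag{2.1}$$
On the plates $z=\pm H$ we impose $u_z=0$ and $\phi=c_\pm\in[0,1]$. We make the following assumptions.

- **(H1)** $K$ is a measurable symmetric matrix with $k_*I\le K\le\kappa k_*I$, where $k_*>0$.
- **(H2)** $\mu>0$ and $\rho$ are Lipschitz on $[0,1]$.
- **(H3)** $D$ is symmetric and measurable in $z$, and
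$$\Lambda^{-1}(1+|u|)I\le D(z,u)\le\Lambda(1+|u|)I,\qquad |D(z,u)-D(z,v)|\le\Lambda|u-v|.$$

The tensor (1.1) satisfies (H3) whenever its coefficients lie between positive constants. The transmission conditions at jumps of $K$ and $D$ are contained in the weak formulation.

Let $X=\{\phi\in L^2(\Omega):0\le\phi\le1\}$, and let $\|\cdot\|$ be the $L^2(\Omega)$ norm. For $\phi\in X$, the pressure $p\in H^1(\Omega)$ is determined up to a constant by $(u,\nabla q)=0$ for all $q\in H^1(\Omega)$. We write $u=\mathcal U\phi$. The energy estimate gives
$$\|\mathcal U\phi\|\le C,\qquad \|\mathcal U\phi_1-\mathcal U\phi_2\|\le C\big\|(1+|\mathcal U\phi_2|)(\phi_1-\phi_2)\big\|.\tag{2.2}$$
In particular, $\mathcal U$ is continuous from $X$ to $L^2$.

**Definition 2.1.** A *weak solution* with datum $\phi_{\rm in}\in X$ is a weakly continuous map $\phi:[0,\infty)\to X$ with $\phi(0)=\phi_{\rm in}$ such that, for $u=\mathcal U\phi$ and $A=D(z,u)$:

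1. for every $T$, $\phi\in L^2(0,T;H^1)$ has traces $c_\pm$, and $(1+|u|)|\nabla\phi|^2\in L^1(\Omega\times(0,T))$;
2. for all $t_1<t_2$ and all Lipschitz $\chi$ vanishing on the plates,
$$(\phi(t_2)-\phi(t_1),\chi)+\int_{t_1}^{t_2}(u\cdot\nabla\phi,\chi)+(A\nabla\phi,\nabla\chi)\,dt=0.\tag{2.3}$$

A datum is *regular* if it is Hölder continuous on $\overline\Omega$ and equals $c_\pm$ on the plates.

**Theorem 2.2.** *There is $\epsilon_0=\epsilon_0(d,\kappa)>0$ with the following property. Assume (H1)–(H3) and $\max\mu\le(1+\epsilon_0)\min\mu$.*

*(i) Every $\phi_{\rm in}\in X$ admits a weak solution.*

*(ii) Every weak solution is continuous on $\overline\Omega\times(0,\infty)$. For each $t_*>0$ there is $C(t_*)$, independent of the solution, such that*
$$\|\nabla\phi(t)\|_{L^\infty}+\|u(t)\|_{L^\infty}\le C(t_*)\qquad\text{for } t\ge t_*.$$

*(iii) For a regular datum the weak solution is unique. It is Hölder continuous on $\overline\Omega\times[0,\infty)$, its velocity is bounded, and for some $\gamma>0$,*
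$$\|\nabla\phi(t)\|_{L^\infty}^2\le C(1+t^{\gamma-1}).\tag{2.4}$$
*Two such solutions satisfy $\|\phi_1(t)-\phi_2(t)\|\le Ce^{Ct}\|\phi_1(0)-\phi_2(0)\|$. These constants depend on the data only through their Hölder exponents and norms.*

The threshold $\epsilon_0$ does not depend on $\rho$, $\Lambda$, $L$ or $H$. For constant viscosity there is no smallness assumption at all.

## 3. Effective interface models and well-posedness

### 3.1. The limit problem

Let $\Gamma=\Omega\cap\{z=0\}$ and $\Omega_\pm=\Omega\cap\{\pm z>0\}$. We keep (H3) and take the Darcy law of [18]:

- **(H4)** $K=K_\pm I$ in $\Omega_\pm$ with constants $K_\pm>0$, $\mu\equiv1$, and $\rho(\phi)=R\phi$ with $R\in\mathbb R$.

For $0\le\alpha<\infty$, the pressure $p\in H^1(\Omega_+)\times H^1(\Omega_-)$ satisfies
$$\sum_\pm\int_{\Omega_\pm}K_\pm(\nabla p+R\phi e_z)\cdot\nabla q+\alpha\int_\Gamma[\![p]\!][\![q]\!]=0\tag{3.1}$$
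for all $q$ in the same space. The resulting velocity is divergence free in $\Omega$, and $\mathcal U$ is a bounded linear operator on $L^2$. Thus (2.2) holds and Definition 2.1 applies. The case $\alpha=\infty$ belongs to Section 2.

### 3.2. Well-posedness of the limit problem

In both models we remove the plates by reflection. Let $\mathsf R=\operatorname{diag}(1,\dots,1,-1)$. Across $z=\pm H$, extend $\phi-c_\pm$ and the function $\rho(\phi(x))$ oddly, and extend $p$ and $\mu(\phi(x))$ evenly. At the mirror point, replace $u,K,A$ by $\mathsf Ru,\mathsf RK\mathsf R,\mathsf RA\mathsf R$. Repeating this, and folding test functions, we obtain a locally bounded weak solution of
$$\partial_t\phi+u\cdot\nabla\phi=\nabla\cdot(A\nabla\phi)\quad\text{in }\mathbb R^d\times(0,\infty).$$

**Definition 3.1.** A weak solution is *admissible* if its extension satisfies
$$\iint A\nabla\phi\cdot\nabla\big(F'(\phi)\chi\big)+(u\cdot\nabla\phi)F'(\phi)\chi-F(\phi)\partial_t\chi\le\int F(\phi_{\rm in})\chi(\cdot,0)\tag{3.2}$$
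for all convex $F\in C^2(\mathbb R)$ and all Lipschitz $\chi\ge0$ with compact support in $\mathbb R^d\times[0,\infty)$.

Admissibility is automatic in the setting of Theorem 2.2, by Lemma 4.2. It passes to limits of thin-layer solutions, by Lemma 5.1.

**Theorem 3.2.** *Assume (H3) and (H4), and let $0\le\alpha<\infty$. Then statements (i)–(iii) of Theorem 2.2 hold with "admissible solution" in place of "weak solution".*

## 4. Estimates uniform in the size of the velocity

After a dilation we may assume $L,H\ge10$. Let $Q_r(x_0)$ be the cube of side $r$ centered at $x_0$, and let $\langle\cdot\rangle_Q$ denote the mean over $Q$. By symmetry it suffices to consider centers in $\overline\Omega$. We put
$$Q_r=Q_r(0),\qquad \mathcal C_r=Q_r(x_0)\times(t_0-r^2,t_0],\qquad P_s=Q_s\times(-s,0],\qquad w=1+|u|.$$
For any set $E$ we write $E^\pm=E\cap\{\pm z>0\}$. Constants do not depend on the solution unless this is stated.

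### 4.1. The Darcy velocity as a weight

Let $m_Q(t)=\langle w(t)\rangle_Q$. We call $Q$ *balanced* if
$$\big\langle (w/m_Q)^{2d}+(m_Q/w)^{2d}\big\rangle_Q\le C\qquad\text{for all }t.\tag{4.1}$$
By Jensen's inequality, it is enough to verify (4.1) with some positive function of $t$ in place of $m_Q$.

**Proposition 4.1.** *In the setting of Section 2, there is $\epsilon_0(d,\kappa)>0$ such that, if $\max\mu\le(1+\epsilon_0)\min\mu$, all cubes of side at most one are balanced with a common constant.*

*Proof.* Fix $t$ and normalize $k_*=1$. The extended pressure satisfies
$$\nabla\cdot\big(K(1+e)(\nabla p+ge_z)\big)=0,\qquad 0\le e\le\epsilon_0\le1,$$
with $g$ bounded. Set $V[p]=(\nabla_{x'}p,(K\nabla p)_z)$ and $V=V[p]$, so that $|V|\approx|\nabla p|$. Let $N_0\ge1$ bound both $|g|$ and the $L^2$ norm of $V$ on unit cubes. For a fixed center, put
$$V_r=\langle V\rangle_{Q_r(x_0)},\qquad E(r)=\langle|V-V_r|^2\rangle_{Q_r(x_0)}^{1/2}.$$

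**Step 1. Excess decay.** Let $q$ solve $\nabla\cdot(K\nabla q)=0$ in $Q_r(x_0)$, with $q=p$ on the boundary. The energy estimate gives
$$\langle|V-V[q]|^2\rangle_{Q_r(x_0)}^{1/2}\le C\big(\epsilon_0E(r)+\epsilon_0|V_r|+N_0\big).$$
There is a function $\ell=a\cdot x'+f(z)$ with $V[\ell]\equiv V_r$, and it solves the same equation as $q$. Apply Lemma A.2 with exponent $1/2$ to $q-\ell$ minus its mean. For $\theta\le1/2$ we obtain
$$E(\theta r)\le C_1\theta^{1/2}E(r)+C_1\theta^{-d/2}\big(\epsilon_0E(r)+\epsilon_0|V_r|+N_0\big),\tag{4.2}$$
where $C_1=C_1(d,\kappa)\ge1$.

**Step 2. Relative smallness.** Fix $\theta$ with $C_1\theta^{1/2}\le1/3$, and set
$$b=\min\{2^{-3d-3},\theta^{d/2}/4\},\qquad \epsilon_0=\frac{b\,\theta^{d/2}}{12C_1},\qquad S=\frac{6C_1N_0}{b\,\theta^{d/2}},\qquad s_r=S+|V_r|.$$
We claim that $E(r)\le bs_r$ for all $r\le1$. For $\theta<r\le1$, this follows from $E(r)\le\theta^{-d/2}N_0$. If it holds at $r$, then (4.2) gives $E(\theta r)\le\frac23bs_r$, while
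$$s_{\theta r}\ge s_r-\theta^{-d/2}E(r)\ge\tfrac34s_r.$$
Hence it holds at $\theta r$, which proves the claim.

It follows that $W=S+|V|$ satisfies $\langle|W-\langle W\rangle_Q|\rangle_Q\le2b\langle W\rangle_Q$ on all cubes of side at most one. Since $W\approx w$, Lemma A.1 yields (4.1). ∎

**Lemma 4.2.** *If all cubes of side at most one are balanced with a common constant, then a weak solution is admissible. This applies in particular when $u$ is bounded.*

*Proof.* By (4.1), $\langle w\rangle_Q\langle w^{-1}\rangle_Q\le C$. Cauchy–Schwarz and Fubini then show that spatial mollifiers $J_s$ are locally bounded on $L^2(w\,dx\,dt)$ and $L^2(w^{-1}dx\,dt)$, uniformly for small $s$. Since bounded functions are dense,
$$J_s\nabla\phi\to\nabla\phi\ \text{ in }L^2_{\rm loc}(w),\qquad J_s(A\nabla\phi)\to A\nabla\phi\ \text{ in }L^2_{\rm loc}(w^{-1}).$$
Also $J_s(u\cdot\nabla\phi)\to u\cdot\nabla\phi$ in $L^1_{\rm loc}$. Multiply the mollified equation by $F'(J_s\phi)\chi$ and let $s\to0$. This gives (3.2) with equality. ∎

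We turn to the model of Section 3. Let $\phi_\pm$ be the odd, $2H$-periodic extension in $z$ of $\phi|_{\Omega_\pm}$, and set
$$Tf=-R\,(fe_z-\nabla\Delta^{-1}\partial_zf).$$
This is a periodic Calderón–Zygmund operator [20]. Up to a multiple of the identity and a smooth kernel, its kernel is $\sum_{j\ge0}k_j$. Here $k_j$ is supported in $\{2^{-j-2}\le|x|\le2^{-j}\}$, and $|k_j|+2^{-j}|\nabla k_j|\le C2^{jd}$. For $Q=Q_r(x_0)$ define
$$m_\pm(Q,t)=1+K_\pm\Big|\sum_{r\le2^{-j}\le1}(k_j*\phi_\pm)(x_0,t)\Big|.$$

**Proposition 4.3.** *Under (H4) and (3.1), one has $u=K_\pm T\phi_\pm+h_\pm$ in $\Omega_\pm$, where $h_\pm$ depends linearly on $\phi$ and $\|h_\pm\|_{C^{1/2}}\le C\|\phi\|_{L^\infty}$. For cubes $Q'\subset Q$ of sides $r'\le r\le4$ and for $1\le q<\infty$,*
$$\frac1{|Q|}\int_{Q^\pm}\Big(\frac w{m_\pm(Q)}\Big)^q+\Big(\frac{m_\pm(Q)}w\Big)^q\le C_q,\tag{4.3}$$
$$|m_\pm(Q')-m_\pm(Q)|\le C\log\frac{2r}{r'},\qquad m_\pm(Q)\le C(1+|\log r|).\tag{4.4}$$
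*In particular, cubes of side at most one that do not meet $\Gamma$ are balanced.*

*Proof.* In each layer write $p=p_1+p_2$, where $p_1=-R\Delta^{-1}\partial_z\phi_\pm$. Then $p_1$ solves the impermeable problem and is bounded in every $W^{1,q}$, hence in $C^{1/2}$. If $\alpha=0$, then $p_2$ is constant in each layer.

If $\alpha>0$, then $p_2$ is harmonic in each layer, with $K_\pm\partial_zp_2=\alpha[\![p]\!]$ on $\Gamma$ and $\partial_zp_2=0$ on the plates. The jump $[\![p]\!]$ is bounded in $L^2$ by (3.1). The Neumann-to-Dirichlet map has order $-1$, so finitely many iterations in $[\![p]\!]=[\![p_1]\!]+[\![p_2]\!]$ bound the jump in $C^{1/2}$. The Schauder estimate then bounds $h_\pm=-K_\pm\nabla p_2$ in $C^{1/2}$.

Split $\phi_\pm$ into its parts inside and outside a fixed multiple of $Q$, as in the proof that $T$ maps $L^\infty$ to BMO. This gives
$$\Big\langle\Big|T\phi_\pm-\sum_{r\le2^{-j}\le1}(k_j*\phi_\pm)(x_0)\Big|^q\Big\rangle_Q\le C_q.$$
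Since $a/b\le1+|a-b|$ for $a,b\ge1$, we obtain (4.3). The bounds on $k_j$ and $\nabla k_j$ give (4.4). ∎

In both models we therefore have
$$\sup_t\|w(t)\|_{L^{2d}(\Omega)}\le C.\tag{4.5}$$
The next lemma shows that $m_\pm$ change little over the diffusion time of the faster side.

**Lemma 4.4.** *Let $\phi$ be admissible under (H3), (H4) and (3.1). Let $Q=Q_r(x_0)$ with $x_0\in\Gamma$ and $r^2\le\min\{1,t_0\}$. Define $I=(t_1,t_0]$ by*
$$\int_I\big(m_+(Q,t)+m_-(Q,t)\big)\,dt=r^2.$$
*Then $|m_\pm(Q,t)-m_\pm(Q,t_0)|\le C$ for all $t\in I$.*

*Proof.* Let $s=2^{-j}\in[r,1]$. By (4.3) and (4.4),
$$\int_I\int_{Q_{4s}(x_0)}w\le Cs^dr^2\log(8s/r)\le Cs^{d+1}r.$$
Inequality (3.2) with $F(\phi)=\phi^2$ then gives $\int_I\int_{Q_{2s}(x_0)}w|\nabla\phi|^2\le Cs^d$.

Because $\phi_\pm$ is odd, $(k_j*\phi_\pm)(x_0)=(\phi,\chi)$, where
$$\chi(x)=\big(k_j(x_0-x)-k_j(x_0-\mathsf Rx)\big)1_{\{\pm z>0\}}.$$
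This function vanishes on $\Gamma$, so it is Lipschitz, with $|\chi|+|\nabla\chi|\le Cs^{-d-1}$. By (2.3) and Cauchy–Schwarz, the oscillation of $(\phi,\chi)$ over $I$ is at most
$$Cs^{-d-1}(s^{d+1}r)^{1/2}s^{d/2}=C(r/s)^{1/2}.$$
Summing over $j$ proves the lemma. ∎

### 4.2. A growth lemma with an error term

We use two families of convex nonincreasing functions on $[0,1]$, indexed by $0<k\le1$:
$$F(s)=(k-s)_+^2\ \text{ with }F^\sharp=F,\qquad\quad F(s)=\log\frac2{s+k}\ \text{ with }F^\sharp=1.\tag{4.6}$$
Both satisfy $(F')^2\le2F''F^\sharp$ and $F^\sharp\le2\sup F$.

Let $\phi$ be admissible. Let $v$ be a concave, piecewise affine function of $\phi$ that takes values in $[0,1]$ on the support of $\chi$. Then $F(v)$ is a convex function of $\phi$. Mollify this function in (3.2) and use Fatou's lemma. For $t_1<t_2$ outside a null set, and also for $t_1=0$, we get
$$\Big[\int F(v)\chi^2\Big]_{t_1}^{t_2}+c\iint wF''(v)|\nabla v|^2\chi^2\le\iint F(v)\partial_t\chi^2+C\iint w|F'(v)||\nabla v|\chi(\chi+|\nabla\chi|).\tag{4.7}$$
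This inequality has two invariances.

- The weight may be changed at will on any set where $\nabla v=0$.
- Let $r\le1$, and let $m(t)$ be measurable and bounded between positive constants. In the variables
$$y=\frac{x-x_0}r,\qquad\tau=-\frac1{r^2}\int_t^{t_0}m,\tag{4.8}$$
the inequality holds with the same constants and with $w$ replaced by $w/m$.

We say that $v:P_1\to[0,1]$ belongs to $\mathcal S(B,\delta)$ if there is a weight $\omega>0$ with the following two properties. First,
$$\iint_{P_1}\omega^{2d}+\operatorname*{ess\,sup}_\tau\int_{Q_1}\omega^{-2d}\le B.\tag{4.9}$$
Second, for every $F$ in (4.6), every Lipschitz $\chi:P_1\to[0,1]$ vanishing on $\partial Q_1$, and almost all $\tau_1<\tau_2$,
$$\begin{aligned}\Big[\int F(v)\chi^2\Big]_{\tau_1}^{\tau_2}+\frac1B\iint\omega F''(v)|\nabla v|^2\chi^2\le{}&\iint F(v)\partial_\tau\chi^2+B\iint\omega F^\sharp(v)(\chi^2+|\nabla\chi|^2)\\&+\delta N_\chi\sup F.\end{aligned}\tag{4.10}$$
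Here $N_\chi=1+\|\nabla\chi\|_\infty^2+\|\partial_\tau\chi\|_\infty$. By Young's inequality, (4.7) implies (4.10) with $\delta=0$.

The next lemma combines De Giorgi's iteration with Moser's logarithmic estimate [16].

**Lemma 4.5.** *There are $\nu,\eta\in(0,1)$ and $C$, depending only on $d$ and $B$, such that every $v\in\mathcal S(B,\delta)$ with $0\le\delta\le1$ has these properties.*

*(a) If $0<k\le1$ and $|\{v<k\}\cap P_{1/2}|\le\nu$, then $|\{v<k/2\}\cap P_{1/4}|\le\delta$.*

*(b) If $v\ge1/2$ on at least a quarter of $Q_{1/2}\times(-1,-1/2)$, then $|\{v<\eta\}\cap P_{1/4}|\le C\delta$.*

*Proof.* **Step 1. Proof of (a).** Let $\chi$ vanish near $\tau=-1$, and put $h=(k-v)_+\chi$. By (4.9) and (4.10),
$$\mathcal E(h):=\operatorname*{ess\,sup}_\tau\int h^2+\iint\omega|\nabla h|^2\le CN_\chi k^2\Big(|\{v<k\}\cap\operatorname{supp}\chi|^{1-\frac1{2d}}+\delta\Big).\tag{4.11}$$
At each time, the Sobolev and Hölder inequalities give
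$$\|h\|_{\frac{4d}{2d-3}}^2\le C\|\nabla h\|_{\frac{4d}{2d+1}}^2\le C\int\omega|\nabla h|^2,\qquad \|h\|_{\frac{2d}{d-1}}^3\le\|h\|_2\|h\|_{\frac{4d}{2d-3}}^2.$$
Since $2+\frac2d\le\min\{3,\frac{2d}{d-1}\}$, it follows that $\|h\|_{L^{2+2/d}(P_1)}^2\le C\mathcal E(h)$.

Let $k_n=k(\frac12+2^{-n-1})$, $s_n=\frac14+2^{-n-2}$ and $Y_n=|\{v<k_n\}\cap P_{s_n}|$. The usual cutoffs give, for some $b>1$,
$$Y_{n+1}\le Cb^n(Y_n+\delta)^{1+a},\qquad 1+a=\Big(1-\frac1{2d}\Big)\Big(1+\frac1d\Big)>1.$$
Put $y_n=\nu b^{-n/a}$, where $C2^{1+a}\nu^ab^{1/a}\le1$. If $Y_n\le y_n$ and $\delta\le y_n$, then $Y_{n+1}\le y_{n+1}$. Stop at the first $n$ with $y_n<\delta$, or let $n\to\infty$ if $\delta=0$. This proves (a).

**Step 2. Proof of (b).** Let $f=\log\frac2{v+k}$ and $\ell=\log\frac2k$, where the small number $k=k(d,B)$ is chosen below. We may assume $\delta\ell\le1$, since otherwise (b) holds with $C=\ell$.

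Let $\zeta$ be a nonincreasing Lipschitz function of $|y|_\infty$, equal to one on $Q_{1/2}$ and zero on $\partial Q_1$. Set $G=\int f\zeta^2\le\ell$ and $J=\int\omega|\nabla f|^2\zeta^2$. Then (4.10) gives
$$G(\tau_2)+B^{-1}\int_{\tau_1}^{\tau_2}J\le G(\tau_1)+C.\tag{4.12}$$
In particular, $\int_{-1}^0J\le C\ell$. For at least a seventh of the times in $(-1,-1/2)$, we have $f\le\log4$ on an eighth of $Q_{1/2}$. Choose such a time $\tau_1$ with $J(\tau_1)\le C\ell$.

The superlevel sets of $\zeta^2$ are cubes containing $Q_{1/2}$. Poincaré's inequality on each of them yields
$$G(\tau_1)\le C+C\int|\nabla f|\zeta^2\le C\sqrt\ell.$$
By (4.12), $G\le C\sqrt\ell$ on $(-1/2,0)$. Therefore
$$|\{v<k\}\cap P_{1/2}|\le C\sqrt\ell\,/\log(1/k)\le\nu$$
when $k$ is small. Now apply (a) and take $\eta=k/2$. ∎

### 4.3. Decay of oscillation

For $Q=Q_r(x_0)$ with $r^2\le\min\{1,t_0\}$, define
$$Z_r=Q\times\Big\{t\le t_0:\int_t^{t_0}m_Q<r^2\Big\},\qquad Z_r'=Q_{r/4}(x_0)\times\Big\{t\le t_0:\int_t^{t_0}m_Q<\frac{r^2}4\Big\}.$$
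Since $m_Q\ge1$, we have $Z_r\subset\mathcal C_r$. Oscillations are understood in the essential sense.

**Proposition 4.6.** *If $\phi$ is admissible and $Q$ is balanced, then $\operatorname{osc}_{Z_r'}\phi\le(1-\eta)\operatorname{osc}_{Z_r}\phi$. If all cubes of side at most one are balanced with a common constant, there is $\gamma>0$ such that*
$$\operatorname{osc}_{\mathcal C_r}\phi\le Cr^\gamma\qquad\text{whenever }r^{1/2}\le\min\{1,t_0\}.\tag{4.13}$$

*Proof.* Use (4.8) with $m=m_Q$, which maps $Z_r$ onto $P_1$. Normalize $\phi$ affinely to a function $v$ with infimum zero and supremum one. By (4.1) and (4.7), both $v$ and $1-v$ belong to $\mathcal S(C,0)$. One of them satisfies the hypothesis of Lemma 4.5(b), which proves the first assertion.

By (4.1) and Jensen's inequality, $m_{Q_{\theta r}(x_0)}\ge c\theta^{1/2}m_{Q_r(x_0)}$ at every time. Hence $Z_{\theta r}\subset Z_r'$ for a fixed small $\theta$. Iteration gives $\operatorname{osc}_{Z_s}\phi\le C(s/s_0)^{4\gamma}$ for $s\le s_0$, with some $\gamma>0$.

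By (4.5), $m_{Q_s(x_0)}\le Cs^{-1/2}$, so $Z_s$ has duration at least $cs^{5/2}$. Thus $\mathcal C_r\subset Z_{\sqrt r}$ for small $r$. Take $s=r^{1/2}$ and $s_0=r^{1/4}$. ∎

Cubes that meet a resistive interface need not be balanced. For them we obtain a fixed gain in oscillation at the cost of a logarithmic loss in scale.

**Proposition 4.7.** *In the setting of Theorem 3.2 there are $\eta_1,r_*>0$ with the following property. Let $\phi$ be admissible, $r\le r_*$ and $r^2\le t_0$. If $x_0\in\Gamma$, or if $Q_r(x_0)$ does not meet $\Gamma$, then*
$$\operatorname{osc}_{\mathcal C_{r'}}\phi\le(1-\eta_1)\operatorname{osc}_{\mathcal C_r}\phi,\qquad r'=r/|\log r|^2.\tag{4.14}$$

*Proof.* If the cube does not meet $\Gamma$, use Proposition 4.6 and (4.4). Assume now that $x_0\in\Gamma$, and take $Q$ and $I$ from Lemma 4.4. By symmetry we may suppose
$$M:=m_+(Q,t_0)\ge m_-(Q,t_0)=:\sigma M,\qquad M^{-1}\le\sigma\le1.$$
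Then $|I|\approx r^2/M$. Map $Q\times I$ affinely onto $P_1$, so that (4.7) holds with the weight $\omega=w/M$. Normalize $\phi$ or $-\phi$ to a function $v$ with infimum zero and supremum one, such that $v\ge1/2$ on half of $Q_{1/2}^+\times(-1,-1/2)$.

For a subcube $Q'\subset Q_1$ of side $s$, Lemma 4.4 and (4.4) give, at all times,
$$|m_+(Q')-M|\le C\log\frac2s,\qquad \frac{m_-(Q')}{\sigma M}+\frac{\sigma M}{m_-(Q')}\le C\log\frac2s.\tag{4.15}$$
It suffices to prove that
$$v\ge\eta_1\quad\text{on }Q_{\sigma/4}\times(-\sigma^2/4,0].\tag{4.16}$$
Indeed, in the original variables this set contains the cylinder of size $crM^{-3/2}$, and $M\le C|\log r|$.

Let $\sigma_0$ be a small constant, fixed by the steps below. If $\sigma\ge\sigma_0$, then $v\in\mathcal S(C(\sigma_0),0)$ by (4.3) and (4.15), and Lemma 4.5(b) gives (4.16). From now on let $\sigma<\sigma_0$, and put
$$N=9d+2,\qquad\delta=\sigma^{1/4}.$$
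For $s\ge\sigma^N$, (4.15) and $M\ge1/\sigma$ show that $M/2\le m_+(Q')\le2M$. Hence
$$\frac1{|Q'|}\int_{(Q')^+}(\omega^{4d}+\omega^{-4d})\le C,\qquad\frac1{|Q'|}\int_{(Q')^-}\omega\le C\sigma|\log\sigma|.\tag{4.17}$$

**Step 1. The slow side as an error.** Let $v^*(y',z,\tau)=v(y',|z|,\tau)$, and reflect $\omega$ in the same way. We claim that on every cylinder $Q_s(\bar y)\times(\bar\tau-s^2,\bar\tau]\subset P_1$ with $s\ge\sigma^N$, the parabolic rescaling of $v^*$ belongs to $\mathcal S(C,\delta)$.

Condition (4.9) follows from (4.17). Given a cutoff $\chi$, use in (4.7) the function
$$\chi\ \text{ for }z\ge0,\qquad\quad\chi(y',0,\tau)\big(1+z/(\sigma^{1/3}s)\big)_+\ \text{ for }z<0.$$
Do the same with $\chi(y',-z,\tau)$, add the two inequalities, and apply Young's inequality. The integrals over $z>0$ are the terms of (4.10) for $v^*$. After rescaling, the remaining integrals are over a slab of thickness $\sigma^{1/3}$. By (4.17), they contribute at most
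$$C\big(\sigma^{1/3}+\sigma^{-2/3}\sigma|\log\sigma|\big)N_\chi\sup F\le\delta N_\chi\sup F.$$
This proves the claim. Lemma 4.5(b) now gives $|\{v^*<\eta\}\cap P_{1/4}|\le C\delta$.

**Step 2. Improvement of the error.** Let $\theta=\sigma^{1/(8d+16)}$ and $n=(8d+16)N$, so that $\theta^{d+2}=\delta^{1/2}$ and $\theta^n=\sigma^N$. For $(\bar y,\bar\tau)\in P_{1/8}$ put
$$B_j=Q_{\theta^j}(\bar y)\times(\bar\tau-\theta^{2j},\bar\tau].$$
We claim that
$$|\{v^*<2^{1-j}\eta\}\cap B_j|\le C\delta^{1/2}|B_j|\qquad\text{for }1\le j\le n.$$
The case $j=1$ follows from Step 1. Suppose the bound holds for some $j<n$. Since $C\delta^{1/2}\le\nu$, Lemma 4.5(a) applies in $B_j$ and gives
$$|\{v^*<2^{-j}\eta\}\cap B_{j+1}|\le\delta|B_j|=\delta^{1/2}|B_{j+1}|.$$
This proves the claim.

Put $k_1=2^{-n-1}\eta$, which does not depend on $\sigma$. Apply (4.11) in $B_n$ at the level $4k_1$. For almost every $\tau\in(\bar\tau-\sigma^{2N}/2,\bar\tau)$, it shows that $v^*\ge2k_1$ on at least half of $Q''=Q_{\sigma^N/2}(\bar y)$. By Poincaré's inequality,
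$$\int_{Q''}(2k_1-v^*)_+\le C\sigma^N\int_{Q''}|\nabla v^*|.$$
Cover $P_{1/8}$ by such cylinders with bounded overlap. Since $\iint_{P_{1/4}}|\nabla v^*|\le C$ by (4.11) with $k=1$, we obtain
$$|\{v<k_1\}\cap P_{1/8}^+|\le C\sigma^N.\tag{4.18}$$

**Step 3. Passage to the time scale of the slow side.** Let $\bar m(\tau)=m_-(Q_\sigma,\tau)/M$. By (4.15), $\sigma^{3/2}\le\bar m\le1$. Apply (4.8) once more, with radius $\sigma$ and with $m=\bar m$. The new unit cylinder corresponds to a subset of $P_{1/8}$, and the new weight is $\hat\omega=\omega/\bar m$.

On the lower half, $\hat\omega$ satisfies (4.9) by (4.3). On the upper half, $\omega\le\hat\omega\le\sigma^{-2}\omega$. Let $E$ be the part of the upper half where $v<k_1$. In the new variables, (4.18) gives $|E|\le C\sigma^{N-d-2}=C\sigma^{8d}$. By (4.17) and Cauchy–Schwarz,
$$\iint_E\hat\omega^{2d}\le C\sigma^{-4d}|E|^{1/2}\le C.$$

The function $\tilde v=\min\{v/k_1,1\}$ has zero gradient on the rest of the upper half, so we may replace $\hat\omega$ by one there. Consequently $\tilde v\in\mathcal S(C,0)$. It equals one on the upper half outside $E$, so Lemma 4.5(b) bounds it below by a positive constant on the new cylinder $P_{1/4}$. Since $\bar m\le1$, this proves (4.16). ∎

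It remains to treat the initial time.

**Lemma 4.8.** *In either model, an admissible solution with a regular datum satisfies $\|\phi(t)-\phi_{\rm in}\|_{L^\infty}\le Ct^\beta$. The constants $C,\beta>0$ depend on the datum only through its Hölder exponent and norm.*

*Proof.* Fix $x_0$ and a small $t_0$. Put $r_0=t_0^{1/(2d+4)}$ and $k=\sup_{Q_{r_0}(x_0)}\phi_{\rm in}$. Let $a(r)$ be the supremum of $(\phi-k)_+$ over $Q_r(x_0)\times(0,t_0)$.

Suppose $r_0^2\le r\le r_0$ and $a(r)>0$. The function $v=1-(\phi-k)_+/a(r)$ equals one at $t=0$. Extend $v$ and $w$ by one to negative times, and rescale $\mathcal C_r$ to $P_1$. The weight $\omega=w\ge1$ satisfies (4.9), because (4.5) gives
$$\iint\omega^{2d}\le1+Ct_0r^{-d-2}\le C.$$
Also $t_0\le r^2/4$. Hence Lemma 4.5(b) gives $a(r/4)\le(1-\eta)a(r)$.

Iterating from $r_0$ to $r_0^2$ bounds $a(r_0^2)$ by a positive power of $t_0$. The same argument applies to $-\phi$, and the Hölder continuity of $\phi_{\rm in}$ finishes the proof. ∎

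## 5. Regularity and convergence

### 5.1. Proof of the well-posedness theorems

Definitions 2.1 and 3.1 make sense for any bounded continuous map $\mathcal U$ from $X$ to the divergence-free $L^2$ fields tangent to the plates.

**Lemma 5.1.** *Let $\mathcal U_n,\mathcal U$ be such maps, with a common bound, and suppose $\mathcal U_nf_n\to\mathcal Uf$ whenever $f_n\to f$ in $X$. Let $D_n,D$ satisfy (H3) with the same $\Lambda$, and suppose $D_n(z,\cdot)\to D(z,\cdot)$ pointwise for almost every $z$. Then any sequence $\phi_n$ of admissible solutions for $(\mathcal U_n,D_n)$ has a subsequence converging in $L^2(\Omega)$ for almost every $t$. If $\phi_n(0)$ converges in $L^2$ as well, the limit is admissible for $(\mathcal U,D)$.*

*Proof.* Taking $F(\phi)=\phi^2$ in (3.2) bounds $A_n^{1/2}\nabla\phi_n$ in $L^2(\Omega\times(0,T))$. Hence $\partial_t\phi_n$ is bounded in $L^2(0,T;W^{-1,4/3})$. The Aubin–Lions and Arzelà–Ascoli theorems give a subsequence that converges strongly for almost every $t$, and weakly for every $t$, to a weakly continuous $\phi$.

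It follows that $u_n\to u$ and $A_n^{1/2}\to A^{1/2}$ in $L^2(\Omega\times(0,T))$. Thus $A_n^{1/2}\nabla\phi_n\rightharpoonup A^{1/2}\nabla\phi$ in $L^2$. Every term in (2.3) and (3.2) converges, except $\iint F''(\phi_n)\chi|A_n^{1/2}\nabla\phi_n|^2$, which is lower semicontinuous. ∎

*Proof of Theorems 2.2 and 3.2.* In the setting of Theorem 2.2, all weak solutions are admissible by Proposition 4.1 and Lemma 4.2. We may therefore treat the two theorems together.

**Step 1. Existence.** Let $\mathcal U_n=J_{1/n}\mathcal U$, where a radial mollifier acts on the reflected field. For $\bar\phi\in L^2(0,1;L^2)$ with values in $X$, solve the linear transport equation with velocity $\mathcal U_n\bar\phi$ and tensor $D(z,\mathcal U_n\bar\phi)$. Its coefficients are bounded. Its solution takes values in $X$ by the maximum principle, and is bounded in $L^2(H^1)\cap H^1(H^{-1})$.

The solution map is continuous and compact, so it has a fixed point by Schauder's theorem. Continue over successive unit intervals. The result is admissible by Lemma 4.2, and Lemma 5.1 gives (i).

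**Step 2. Hölder continuity.** In the setting of Theorem 2.2, estimate (4.13) gives a uniform Hölder bound for $t\ge t_*$. For regular data, Lemma 4.8 covers the cylinders with $t_0<r^{1/2}$, so a Hölder bound holds down to $t=0$.

In the setting of Theorem 3.2, let $r$ be small and $t_0\ge r^{1/2}$. If $\operatorname{dist}(x_0,\Gamma)\ge r^{1/2}$, iterate (4.14) at $x_0$ from size $r^{1/2}$ to size $r$. Otherwise, iterate at the nearest point of $\Gamma$ from size $r^{1/4}$ to size $3r^{1/2}$. Each step divides the size by at most $|\log r|^2$. In both cases,
$$\operatorname{osc}_{\mathcal C_r}\phi\le\varpi(r):=C\exp\Big(-\frac{c|\log r|}{\log|\log r|}\Big).$$
For regular data, Lemma 4.8 again extends this modulus to $t=0$. The numbers $\varpi(2^{-j})$ are summable.

Fix $x_0$ and $t$, and put $g(z)=\phi_\pm(x_0',z,t)$. Since $g$ is odd and depends only on $z$, we have $Tg=0$. By the proof of Proposition 4.3, the partial sums of $\sum_j(k_j*g)(x_0)$ are bounded. Moreover, for large $j$,
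$$\big|\big(k_j*(\phi_\pm-g)\big)(x_0)\big|\le C\varpi(2^{1-j}).$$
Thus $m_\pm(Q,t)\le C$ for all cubes, and $u$ is bounded by (4.3). This holds for $t\ge t_*$, and for all $t\ge0$ if the datum is regular. On these time intervals all cubes are balanced, so Proposition 4.6 gives Hölder continuity as before.

**Step 3. Gradient bounds.** Suppose $\phi\in C^\gamma(\overline\Omega\times[t_1,\infty))$ with $\gamma\in(0,1)$. In the setting of Section 2, apply Lemma A.2 to $p(t)$. It bounds $\nabla p$ in $L^\infty$ and $(\nabla_{x'}p,u_z)$ in $C^\gamma$. By (2.2), these quantities are also Hölder continuous in time with values in $L^2$. Interpolation makes $(\nabla_{x'}p,u_z)$ Hölder continuous in $(x,t)$. Solving Darcy's law for $\partial_zp$, we see that $u$ is Hölder continuous in $(x',t)$, uniformly in $z$.

In the setting of Section 3, the same argument applies to $p_1$, and Proposition 4.3 controls $h_\pm$. In both cases, $A$ is bounded and Hölder continuous in $(x',t)$.

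Let $r^2=\min\{1,t_0-t_1\}$ and $c_0=\phi(x_0,t_0)$. Write the transport equation as
$$\partial_t\phi=\nabla\cdot\big(A\nabla\phi-u(\phi-c_0)\big).$$
Rescale $\mathcal C_r$ to $P_1$ and apply Lemma A.2 to $\phi-c_0$. This gives $\|\nabla\phi(t_0)\|_{L^\infty}\le Cr^{\gamma-1}$. The choice $t_1=t_*/2$ proves (ii), and the choice $t_1=0$ proves (2.4).

**Step 4. Stability.** Let $\phi_1,\phi_2$ be solutions with regular data. For later use, we allow them to have different velocity maps and different tensors $D_1,D_2$. Their velocities are bounded, so the equation for $\psi=\phi_1-\phi_2$ may be tested with $\psi$:
$$\tfrac12\tfrac d{dt}\|\psi\|^2+(A_1\nabla\psi,\nabla\psi)=-\big((A_1-A_2)\nabla\phi_2,\nabla\psi\big)-\big((u_1-u_2)\cdot\nabla\phi_2,\psi\big).$$
By (H3), with $C=C(\Lambda)$,
$$\tfrac d{dt}\|\psi\|^2\le C\big(1+\|\nabla\phi_2\|_{L^\infty}^2\big)\Big(\|\psi\|^2+\|u_1-u_2\|^2+\|(D_1-D_2)(z,u_2)\|^2\Big).\tag{5.1}$$
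For two solutions of the same problem, the last term vanishes, and $\|u_1-u_2\|\le C\|\psi\|$ by (2.2). The prefactor is locally integrable by (2.4). Grönwall's inequality completes the proof of (iii). ∎

### 5.2. Finite-time convergence

Assume (H3) and (H4). In the layer $\{|z|<h_0/2\}$, replace $K$ by $K_0I$, and replace $D$ by any tensor satisfying (H3) with the same $\Lambda$. Let $h_0$ and $K_0$ depend on $\varepsilon$, with
$$h_0\to0,\qquad K_0\to0,\qquad K_0/h_0\to\alpha\in[0,\infty]\qquad\text{as }\varepsilon\to0.$$
Theorem 2.2 applies to each thin-layer problem, which we label by $\varepsilon$. We label by $0$ the problem with the interface law (1.2).

**Theorem 5.2.** *For a common regular datum and every $T>0$,*
$$\sup_{0\le t\le T}\big(\|\phi^\varepsilon(t)-\phi^0(t)\|+\|u^\varepsilon(t)-u^0(t)\|\big)\to0.$$
*The same holds for regular data $\phi^\varepsilon_{\rm in}$ that converge in $L^2$ to a regular datum $\phi^0_{\rm in}$.*

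*Proof.* **Step 1. The Darcy operators.** The identity $\int|u|^2/K^\varepsilon=-R\int\phi u_z$ shows that the linear operators $\mathcal U^\varepsilon$ are uniformly bounded on $L^2$. It also gives $\int_{|z|<h_0/2}|u|^2\le CK_0\|\phi\|^2$.

To prove that $\mathcal U^\varepsilon\to\mathcal U^0$ strongly, it suffices to take $\phi=e^{i\xi\cdot x'}f(z)$, with $f$ smooth and vanishing near $z=0$. If $\xi=0$, all the velocities vanish. If $\xi\ne0$, the profiles of $p$ and $u_z$ are bounded in $H^1$ on the two outer intervals. Denote their values at $z=\pm h_0/2$ by $p^\pm$ and $u_z^\pm$. Solving Laplace's equation in the layer gives
$$p^+-p^-=-\frac{\tanh(|\xi|h_0/2)}{K_0|\xi|}(u_z^++u_z^-),\qquad u_z^+-u_z^-=-K_0|\xi|\tanh(|\xi|h_0/2)(p^++p^-).$$
Every limit point therefore satisfies $[\![u_z]\!]=0$ and (1.2). These conditions determine the velocity, so $\mathcal U^\varepsilon\phi\to\mathcal U^0\phi$.

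**Step 2. The concentration.** The set $\phi^0([0,T])$ is compact in $L^2$. Hence
$$e_\varepsilon:=\sup_{t\le T}\|(\mathcal U^\varepsilon-\mathcal U^0)\phi^0(t)\|\to0.$$
With $\psi=\phi^\varepsilon-\phi^0$ we have $\|u^\varepsilon-u^0\|\le C\|\psi\|+e_\varepsilon$. Since $u^0$ is bounded, the last term in (5.1) is $O(h_0)$. By (2.4) and Grönwall's inequality,
$$\sup_{t\le T}\|\psi(t)\|^2\le C_T\big(\|\psi(0)\|^2+h_0+e_\varepsilon^2\big).\qquad∎$$

### 5.3. Convergence of global attractors

Let $S(t)$ be the solution semigroup on regular data.

**Theorem 5.3.** *In the setting of Theorem 2.2 or Theorem 3.2, there is a nonempty set $\mathcal A$, bounded in $W^{1,\infty}(\Omega)$ and compact in $C(\overline\Omega)$, with $S(t)\mathcal A=\mathcal A$ for all $t\ge0$. It attracts all admissible solutions, uniformly, in $C(\overline\Omega)$. For the thin-layer family and every $\alpha\in[0,\infty]$,*
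$$\sup_{a\in\mathcal A_\varepsilon}\operatorname{dist}_{L^2}(a,\mathcal A_0)\to0\qquad\text{as }\varepsilon\to0.$$

*Proof.* Let $\mathcal B$ be the set of regular data with $\|\nabla\phi\|_{L^\infty}\le C(1)$, the constant in (ii). It is compact, and the $L^2$ and uniform topologies agree on it. Every admissible solution lies in $\mathcal B$ for $t\ge1$. When restarted at a positive time, it is again admissible by Lemma 4.2, so it follows $S(t)$ by uniqueness.

By (iii), $S(t)$ is continuous on $\mathcal B$. Thus the sets $S(n)\mathcal B$ are compact and nested, and their intersection $\mathcal A$ satisfies $S(1)\mathcal A=\mathcal A$. Since $S(t+1)\mathcal B\subset\mathcal B$ for all $t\ge0$, invariance holds for all $t$. Every solution lies in $S(n)\mathcal B$ for $t\ge n+1$, which gives uniform attraction.

Now let $\varepsilon_n\to0$, $a_n\in\mathcal A_{\varepsilon_n}$ and $\lambda>0$. Choose $T$ so that every admissible solution of the limit problem is within $\lambda$ of $\mathcal A_0$ after time $T$. By invariance, $a_n=\phi_n(T+1)$ for a solution $\phi_n$ lying in $\mathcal A_{\varepsilon_n}$.

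By Lemma 5.1, a subsequence converges in $L^2$ at almost every time. Starting from one such time $s\in(0,1)$, the limit $\phi$ is an admissible solution of the limit problem. Choose another such time $s'\in(s,1)$. Then $\phi(s')$ is regular by (ii), and Theorem 5.2 gives $a_n\to\phi(T+1)$. This limit is within $\lambda$ of $\mathcal A_0$. Since the sequence and $\lambda$ were arbitrary, the theorem follows. ∎

## 6. Concluding remarks and outlook

Mechanical dispersion does not produce singularities in layered Darcy–Boussinesq convection, in any dimension or at any Rayleigh number. It also leaves the three hydraulic laws of [18] unchanged. The convergence proof uses gradient bounds only for the limit problem, so it needs no higher-order estimates uniform in $h_0$ and $K_0$.

Several questions are not settled here. Our proof does not reach arbitrary viscosity ratios, because Proposition 4.1 treats the variation of $\mu$ as a perturbation. At a resistive interface, we do not know whether every weak solution is admissible. For discontinuous data we prove regularity at positive times but not uniqueness: the natural bound $\|\nabla\phi\|_{L^\infty}^2\lesssim1/t$ is not integrable in (5.1).

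## Appendix. Two known estimates

The first lemma is a form of the Gurov–Reshetnyak inequality [12]. We include its short proof.

**Lemma A.1.** *Let $W>0$ satisfy $\langle|W-\langle W\rangle_{Q'}|\rangle_{Q'}\le2^{-3d-2}\langle W\rangle_{Q'}$ on all subcubes $Q'$ of $Q$. Then, with $m=\langle W\rangle_Q$,*
$$\big\langle\max\{W/m,\,m/W\}^{2d}\big\rangle_Q\le2^{2d+1}.$$

*Proof.* Apply the Calderón–Zygmund decomposition to $|W-m|$ at height $2^{-d-1}m$. The stopping cubes occupy at most a fraction $2^{-2d-1}$ of $Q$. The means of $W$ on these cubes, and its values outside them, lie in $[m/2,3m/2]$. Repeating the construction in each stopping cube gives
$$|\{W/m\notin[2^{-n},2^n]\}|\le2^{-(2d+1)n}|Q|.$$
Summing over $n$ proves the bound. ∎

The second lemma is a special case of Dong's estimate for linear laminates [8]. Hölder norms refer to the parabolic distance. Time-independent solutions give the elliptic version.

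**Lemma A.2.** *Let $0<\gamma<1$. Let $A$ be bounded and uniformly elliptic, and let $g$ be bounded. Suppose both are measurable in $z$ and $\gamma$-Hölder in $(x',t)$ uniformly in $z$, and denote this seminorm by $[\,\cdot\,]_\gamma'$. If $v$ is a weak solution of $\partial_tv=\nabla\cdot(A\nabla v+g)$ in $P_1$, then*
$$\|\nabla v\|_{L^\infty(P_{1/2})}+\big\|\big(\nabla_{x'}v,(A\nabla v+g)_z\big)\big\|_{C^\gamma(P_{1/2})}\le C\big(\|v\|_{L^2(P_1)}+\|g\|_{L^\infty}+[g]_\gamma'\big).$$
*The constant depends only on $d$, $\gamma$, the ellipticity bounds and $[A]_\gamma'$.*
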